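\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\C}{\mathscr C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Top}{top}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
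\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Idempotent generation in the endomorphism monoid\\ of a chain of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bP$ be a chain of partitions of a finite set $X$, of any length and with blocks of any sizes, and let $\E(X,\bP)$ be the monoid generated by the idempotent transformations that preserve every member of $\bP$. We determine the rank and idempotent rank of $\E(X,\bP)$, characterise its idempotent generating sets, and count the smallest of them. The case of one partition is due to Dolinka, East and Mitchell. Our results come from a theorem about finite families of objects in any category with finite hom-sets, which also gives the rank and idempotent rank of $\la E(M\wr\T_m)\ra$ for every finite monoid $M$. For uniform chains the answer is a closed formula. In general it is a combinatorial recursion, and this reflects the problem: the rank for two nested partitions determines the number of projective planes of each order, and the rank for three is $\#\mathrm P$-hard to compute.
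\end{abstract}

\section{Introduction}

Write $E(M)$ for the set of idempotents of a monoid $M$, and $\la U\ra$ for the submonoid generated by $U\sub M$. The least size of a generating set of $M$ is its \emph{rank}. When $M=\la E(M)\ra$, the least size of a generating set contained in $E(M)$ is its \emph{idempotent rank}, $\idrank(M)$. An idempotent generating set of this size is called \emph{minimal}.

Let $\T_n$ and $\Sym_n$ be the full transformation monoid and the symmetric group on $\bn=\{1,\dots,n\}$. Howie \cite{Howie66} proved that $\E_n=\la E(\T_n)\ra$ consists of the identity and the non-invertible maps. Its rank and idempotent rank both equal $\rho_n$, where $\rho_2=2$ and $\rho_n=\binom n2$ otherwise \cite{GH,Howie78}. For $n\geq3$, its minimal idempotent generating sets correspond to strongly connected tournaments \cite{Howie78}, which had been counted by Wright \cite{Wright}.

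A transformation of a finite set $X$ \emph{preserves} a partition $\cP$ if it maps each block into a block. These transformations form a monoid $\T(X,\cP)$, studied by Pei \cite{Pei}, whose rank was found in \cite{ABMS,AS}. Dolinka and East \cite{DE} showed that if $\cP$ has $m\geq2$ blocks, all of size $n\geq 2$, then $\E(X,\cP)=\la E(\T(X,\cP))\ra$ satisfies
\begin{equation}\label{eq:DE}
\rank(\E(X,\cP))=\idrank(\E(X,\cP))=m\rho_n+n!\binom m2,
\end{equation}
and they described the minimal idempotent generating sets. Two extensions followed. Dolinka, East and Mitchell \cite{DEM} treated a single partition with blocks of arbitrary sizes. Feng, Al-Aadhami, Dolinka, East and Gould \cite{FADEG} considered the wreath products $M\wr(\T_m\sm\Sym_m)$, and found their rank and idempotent rank when $M$ is a finite monoid whose $\mathscr L$-classes form a chain.

Now let $\bP$ be a chain of partitions of $X$, each refining the previous one. Let $\T(X,\bP)$ be the monoid of transformations preserving all of them, and put
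\[
\E(X,\bP)=\la E(\T(X,\bP))\ra.
\]
For a uniform chain, $\T(X,\bP)$ is an iterated wreath product of full transformation monoids; for its rank, see Yudin \cite{Yudin} and Lu \cite{Lu}. Here we study $\E(X,\bP)$, with no assumption on the chain. We argue by induction on its length. The inductive step turns out to need no information about the structure carried by the blocks, so we prove it for a family of objects in an arbitrary category with finite hom-sets. We obtain:
\begin{enumerate}[(i)]
\item the idempotent generating sets, the rank and the idempotent rank for any such family, in terms of its members and the morphisms between them (Theorems \ref{thm:class}, \ref{thm:rank} and \ref{thm:enum});
\item the rank and idempotent rank of $\la E(M\wr\T_m)\ra$ for every finite monoid $M$ (Corollary \ref{cor:wreath});
\item the rank, the idempotent rank and the number of minimal idempotent generating sets of $\E(X,\bP)$ for every chain (Theorem \ref{thm:chain}), with closed formulae for uniform chains (Corollary \ref{cor:uniform});
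\item two obstructions to a formula as simple as \eqref{eq:DE} for general chains (Propositions \ref{prop:steiner} and \ref{prop:hard}).
\end{enumerate}
We use the notation of \cite{DE,DEM}, and we follow those papers in deriving lower bounds from the left factors of certain special idempotents. For a single partition, the relevant maps between blocks are the injections and surjections. In general their place is taken by the maximal orbits of Section \ref{sect:prelim}, which we classify in Section \ref{sect:chain} by means of matchings.

\section{Preliminaries on graphs and morphisms}\label{sect:prelim}

We need two facts about graphs. For $k,g\geq1$, let $\Lambda_{kg}$ be the multigraph on $k$ vertices with $g$ edges between each pair, and let $s(k,g)$ be its number of strongly connected orientations. Put $\sigma(k,g)=s(k,g)$, except that $\sigma(2,1)=1$. Part (i) below is a case of a theorem of Boesch and Tindell \cite{BT}, and part (ii) uses the argument of \cite{Wright,DE}.

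\begin{lemma}\label{lem:orient}
\begin{enumerate}[\rm(i)]
\item Let $(k,g)\neq(2,1)$. Suppose each edge of $\Lambda_{kg}$ is given one or both directions, and the result is strongly connected. Then one direction of each two-way edge can be discarded so that it remains strongly connected. In particular, $s(k,g)>0$.
\item For all $k,g\geq1$, we have $s(k,g)=2^{g\binom k2}-\sum_{t=1}^{k-1}\binom kt s(t,g)2^{g\binom{k-t}2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Remove both arcs of a two-way edge $uv$. If a path from $u$ to $v$ survives, then the arc $u\to v$ was not needed, and symmetrically. Suppose neither path survives. Every vertex still reaches $u$ or $v$, and is reached from $u$ or $v$. It therefore lies in the strong component of $u$ or that of $v$, and no arc joins these components. So $uv$ is a bridge of $\Lambda_{kg}$, which has none.

(ii) Every orientation has a unique strong component that no arc enters. Count according to its size $t$.
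\end{proof}

In a bipartite multigraph with parts $Q$ and $Z$, write $N(R)$ for the set of neighbours of $R\sub Q$, and call a matching \emph{full} if it covers $Q$. A \emph{step} replaces the edge at one vertex $q\in Q$ by an edge from $q$ to an unmatched vertex. The next lemma is a simple instance of matching reconfiguration, as studied by Ito et al.\ \cite{Ito}.

\begin{lemma}\label{lem:match}
Suppose $|N(R)|>|R|$ for all non-empty $R\sub Q$. Then each vertex of $Z$ is missed by some full matching, and any two full matchings are joined by a sequence of steps.
\end{lemma}

\begin{proof}
The first claim follows from Hall's theorem. Let $\theta\neq\theta'$ be full matchings, and let $\Delta\sub Q$ be the set of vertices at which they use different edges. We show how to shrink $\Delta$ by steps starting from $\theta$. One step suffices if the $\theta'$-partner of some vertex of $\Delta$ is missed by $\theta$. Otherwise there are distinct $c_1,\dots,c_s\in\Delta$, with $s\geq1$, such that the $\theta'$-partner of $c_t$ is the $\theta$-partner of $c_{t+1}$, reading subscripts modulo $s$.

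For $p,p'\in Q$, write $p\to p'$ if $p$ is adjacent to the $\theta$-partner of $p'$. Applying the hypothesis to the set of vertices reachable from $\{c_1,\dots,c_s\}$, we find that one of them has a neighbour missed by $\theta$. Take a shortest path $p_0\to\cdots\to p_l$ from $\{c_1,\dots,c_s\}$ to such a vertex, say with $p_0=c_1$. Move $p_l$ to the missed neighbour, and then move each of $p_{l-1},\dots,p_0$ to the vertex just vacated. Next give $c_s,\dots,c_1$ their $\theta'$-edges, in that order. Finally restore the original edges at $p_1,\dots,p_l$.
\end{proof}

From now on, $\C$ is a category with finite hom-sets, in which morphisms are composed from left to right. For an object $A$, put $\E(A)=\la E(\End(A))\ra$. If $ab=1$, we call $a$ a \emph{section} and $b$ a \emph{retraction}. A left factor of a section is a section, and sections may be cancelled on the right. The dual statements hold for retractions. We write $A\leq B$ if there is a section $A\to B$, and $A<B$ if in addition $B\not\leq A$. The following facts will often be used without reference.

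\begin{lemma}\label{lem:sections}
\begin{enumerate}[\rm(i)]
\item If $A\leq B\leq A$, then all sections and retractions between $A$ and $B$ are isomorphisms.
\item The only section in $\E(A)$ is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a:A\to B$ and $b:B\to A$ are sections, then $ab$ and $ba$ are right invertible elements of finite monoids, and hence units. So $a$ and $b$ are invertible, as are their one-sided inverses. For (ii), an idempotent section equals $1$; apply this to each factor of a product of idempotents in turn.
\end{proof}

For $x,y\in\Hom(A,B)$, write $x\sim y$ if $\E(A)x=\E(A)y$. This relation is preserved by composition on the right. We call its classes \emph{orbits}, and order them by inclusion of the sets $\E(A)x$. Thus the orbit of $x$ is \emph{maximal} if and only if $x=dy$ with $d\in\E(A)$ implies $y\sim x$.

\begin{lemma}\label{lem:retr}
The retractions $A\to B$ form a union of maximal orbits.
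\end{lemma}

\begin{proof}
It is enough to show that if $ax=1$ and $x=ey$ with $e$ idempotent, then $y$ is a retraction and $y\sim x$. Put $b=ae$. Then $by=bx=1$, so $yb$ is idempotent and $y=(yb)x$.
\end{proof}

Our formulae involve three parameters:
\begin{itemize}
\item $\lambda(A,B)$ is the number of maximal orbits in $\Hom(A,B)$;
\item $\pi(A,B)$ is the number of these that consist of retractions;
\item $\nu(A,B)$ is the number of orbits of retractions, counted up to right multiplication by $\Aut(B)$.
\end{itemize}
If $A\cong B$, then by Lemma \ref{lem:sections} the retractions are the isomorphisms, and each is an orbit by itself.

\section{Preliminaries on $E(\End(\bA))$}

Let $\Fam(\C)$ be the category of non-empty finite families of objects of $\C$. A morphism from $\bA=(A_1,\dots,A_m)$ to $\bB=(B_1,\dots,B_n)$ is a tuple $f=[f_1,\dots,f_m;\ol f]$, where $\ol f:\bm\to\bn$ and $f_i\in\Hom(A_i,B_{i\ol f})$. Composition is given by
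\[
fg=[f_1g_{1\ol f},\dots,f_mg_{m\ol f};\ol f\,\ol g].
\]
The monoid $\End(\bA)$ is a wreath product of $\T_m$ with a small category, in the sense of \cite{KKM}. If $\C$ is the category of non-empty finite sets, it is $\T(X,\cP)$ for the partition with blocks $A_i$. If $\C$ has a single object, with endomorphism monoid $M$, it is $M\wr\T_m$.

In this section and the next, fix $\bA=(A_1,\dots,A_m)$ and put $S=\E(\bA)$. For distinct $i,j\in\bm$, let $e_{ij}\in\T_m$ send $j$ to $i$ and fix everything else, and let $\ve_{ij}$ be its kernel. For $d\in\End(A_j)$ and $x\in\Hom(A_j,A_i)$, put
\[
d^{(j)}=[1,\dots,1,d,1,\dots,1;1]\qquad\text{and}\qquad e_{ij;x}=[1,\dots,1,x,1,\dots,1;e_{ij}],
\]
with $d$ and $x$ in position $j$. The \emph{elementary} idempotents are the $e_{ij;x}$, and the $d^{(j)}$ with $d^2=d\neq1$. Let $S_1=\{f\in S:\ol f=1\}$. The next lemma corresponds to \cite[Proposition 3.3]{DEM} and \cite[Lemma 4.3]{DE}.

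\begin{lemma}\label{lem:elem}
\begin{enumerate}[\rm(i)]
\item The elementary idempotents generate $S$.
\item $S_1$ is the direct product of the monoids $\E(A_i)^{(i)}$, and $\ol f$ is non-injective for all $f\in S\sm S_1$.
\item Every generating set of $S$ contains a generating set of each $\E(A_i)^{(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is idempotent, then so are $\ol f$ and each $f_i$ with $i\in\im(\ol f)$, and
\begin{equation}\label{eq:expand}
f=\prod_{i\in\im(\ol f)}f_i^{(i)}\cdot\prod_{j\notin\im(\ol f)}e_{j\ol f,j;f_j}.
\end{equation}
This proves (i). Part (ii) follows, since $\ol f$ is non-injective whenever $f$ has a factor $e_{ij;x}$. For (iii), suppose $g,h\in S$ and $gh\in\E(A_i)^{(i)}$. Then $g,h\in S_1$, and for $k\neq i$ the equation $g_kh_k=1$ forces $g_k=h_k=1$. So $g,h\in\E(A_i)^{(i)}$.
\end{proof}

Any factor $u$ of $e_{ij;x}$ satisfies $|\im(\ol u)|\geq m-1$. If $u$ is idempotent, then $\ol u$ is therefore $1$ or some $e_{pq}$. Left factors are more restricted.

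\begin{lemma}\label{lem:left}
Suppose $e_{ij;x}=vh$ with $v,h\in S$.
\begin{enumerate}[\rm(i)]
\item We have $\ker(\ol v)\sub\ve_{ij}$, and $v_k$ is a section for all $k\neq j$.
\item If $v\in S_1$, then $v_k=1$ for all $k\neq j$.
\item If $vu=v$, where $\ol u=e_{pq}$ and $A_q\cong A_j$, then $u=e_{pq;u_q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from $\ol v\,\ol h=e_{ij}$ and $v_kh_{k\ol v}=1$ for $k\neq j$. In (iii), $\ol v$ maps $\bm\sm\{j\}$ bijectively onto $\bm\sm\{q\}$. Extend this bijection to a permutation $\alpha$ by $j\alpha=q$. Then $A_k\leq A_{k\alpha}$ for all $k$, and following the cycles of $\alpha$ gives $A_{k\alpha}\leq A_k$ as well. Hence $v_k$ is an isomorphism for each $k\neq j$, and $v_ku_{k\alpha}=v_k$ gives $u_{k\alpha}=1$.
\end{proof}

\section{The semigroup $\E(\bA)$}

Partition $\bm$ into \emph{classes} according to the isomorphism type of $A_i$. For a class $K$, let $A_K$ be one of its objects and put $g_K=|\Aut(A_K)|$. A \emph{cell} is a set of idempotents of one of the following three kinds.
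\begin{enumerate}[(a)]
\item $\{e_{ij;y}:y\in\omega\}$, where $i\neq j$ and $\omega$ is a maximal orbit in $\Hom(A_j,A_i)$ that contains no retraction.
\item $\{e_{ij;x},\,e_{ji;x^{-1}}\}$, where $i\neq j$ and $x:A_j\to A_i$ is an isomorphism.
\item $\{e_{pj;y}: p\in\bm,\ y\phi\sim x\text{ for some isomorphism }\phi:A_p\to A_i\}$, where $x:A_j\to A_i$ is a non-invertible retraction, so that $A_i<A_j$.
\end{enumerate}
In (a) and (c) we call $j$ the \emph{source} of the cell. Distinct cells are disjoint, and the number of cells is
\begin{equation}\label{eq:gamma}
\gamma(\bA)=\sum_{i\neq j}\big(\lambda(A_j,A_i)-\pi(A_j,A_i)\big)+\sum_K g_K\binom{|K|}2+\sum_K\sum_{j\notin K}\nu(A_j,A_K),
\end{equation}
where the first sum is over ordered pairs.

We first show that each cell requires its own generator, even when the generators need not be idempotent. Call $g\in S\sm S_1$ a \emph{witness} for a cell $C$ in either of the following situations.
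\begin{enumerate}[(W1)]
\item $C$ has kind (a) or (b), and for some $e_{ij;y}\in C$ we have $\ker(\ol g)=\ve_{ij}$ and $g_j=yg_i$, and $g_k$ is a section for all $k\neq j$.
\item $C$ has kind (c), and for some $e_{pj;y}\in C$ the following hold, where $L=\{k:A_k\leq A_p\}$: $g_j=ys$ for a section $s$; $g_k$ is a section for all $k\notin L\cup\{j\}$; and some element of $L$ lies in a non-trivial class of $\ker(\ol g)$.
\end{enumerate}

\begin{lemma}\label{lem:ab}
Let $S=\la U\ra$, and let $C$ be a cell of kind {\rm(a)} or {\rm(b)}. Then $U$ contains a witness for $C$. If $U\sub E(S)$, then $U$ meets $C$.
\end{lemma}

\begin{proof}
Take $e_{ij;x}\in C$, noting that the orbit of $x$ is maximal. Write $e_{ij;x}=dgh$ with $d\in S_1$, $g\in U\sm S_1$ and $h\in S$. Then write $g=d'eg'$, where $d'\in S_1$, $g'\in S$, and $e\notin S_1$ is elementary. By Lemma \ref{lem:left}, $\ker(\ol g)=\ker(\ol e)=\ve_{ij}$, and for $k\neq j$ we have $d_k=d'_k=1$ and $g_k$ is a section. With $p=i\ol g=j\ol g$, we also have
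\[
g_ih_p=1\qquad\text{and}\qquad d_jg_jh_p=x.
\]

Suppose $e=e_{ij;a}$, and put $y=d'_ja$. Then $g_j=yg_i$ and $x=d_jy$. So $y\sim x$, and (W1) holds.

Suppose instead that $e=e_{ji;a}$. Then $g_i=ag'_j$ and $g_j=d'_jg'_j$, so $z=g'_jh_p$ satisfies $az=1$ and $x=d_jd'_jz$. Thus the orbit of $x$ contains the retraction $z$, and $C$ has kind (b). As $x$ is invertible, $d_j=d'_j=1$ and $a=x^{-1}$. Now (W1) holds with $y=x$.

Finally, let $g$ be idempotent. For $k\in\im(\ol g)\sm\{j\}$, the component $g_k$ is an idempotent section, so $g_k=1$. If $\ol g=e_{ij}$, this gives $g=e_{ij;y}\in C$. If $\ol g=e_{ji}$, then $g_i=g_ig_j=g_iyg_i$, so $g_iy=1$. Then $C$ has kind (b) and $g=e_{ji;y^{-1}}\in C$.
\end{proof}

For kind (c), the generator we need may occur late in a factorisation.

\begin{lemma}\label{lem:c}
The conclusions of Lemma \ref{lem:ab} also hold for cells of kind {\rm(c)}.
\end{lemma}

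\begin{proof}
Take $e_{ij;x}\in C$ and put $L=\{k:A_k\leq A_i\}$, so that $i\in L$ and $j\notin L$. Write $e_{ij;x}$ as a product of elements of $U$. Expand each of these as a product of elementary idempotents, using \eqref{eq:expand} for those that are idempotent.

Call an elementary idempotent \emph{tame} if it is $d^{(k)}$ with $k\in L\cup\{j\}$, or $e_{pq;a}$ with $q\in L$. Any product $w$ of tame idempotents satisfies
\begin{equation}\label{eq:tame}
k\ol w=k\ \text{ for }k\notin L,\qquad w_k=1\ \text{ for }k\notin L\cup\{j\},\qquad w_j\in\E(A_j).
\end{equation}
Since $e_{ij}$ moves $j$, our expansion has a first factor $e$ that is not tame. Write $e_{ij;x}=weh$ accordingly. We cannot have $e=d^{(k)}$, for then $k\notin L\cup\{j\}$ and $(we)_k=d$ would not be a section. So $e=e_{pq;a}$ with $q\notin L$.

We claim that $p\in L$ and $q=j$. If $w\in S_1$, then $\{p,q\}=\{i,j\}$ by Lemma \ref{lem:left}(i), and the claim follows. Otherwise $\ol w$ and $\ol we_{pq}$ both have images of size $m-1$. As $q\in\im(\ol w)$, we get $p\notin\im(\ol w)$, so $p\in L$ by \eqref{eq:tame}. If $q\neq j$, then $a=(we)_q$ is a section $A_q\to A_p$, contrary to $q\notin L$. This proves the claim.

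Now $x=w_jah_p$, so $h_p:A_p\to A_i$ is a retraction. Since $p\in L$, it is an isomorphism. Let $g\in U$ be the generator whose expansion contains this occurrence of $e$, and write
\[
g=w'ew'',\qquad w=vw',\qquad h=w''h'.
\]
Both $v$ and $w'$ satisfy \eqref{eq:tame}. Put $y=w'_ja$. Then $x=v_jyh_p$, so $yh_p\sim x$ by Lemma \ref{lem:retr}, and $e_{pj;y}\in C$. We check the three parts of (W2). First, $g_j=yw''_p$, and $w''_p$ is a section because it is a left factor of $h_p$. Second, for $k\notin L\cup\{j\}$, the component $g_k=(vg)_k$ is a section by Lemma \ref{lem:left}(i). Third, the first factor of $g$ outside $S_1$ is either tame or equal to $e$. It therefore identifies an element of $L$ with another index, and hence so does $\ol g$.

If $g$ is idempotent, then $|\im(\ol g)|=m-1$, and \eqref{eq:expand} shows that $\ol g=e_{pj}$ and $g_j=a=y$. Lemma \ref{lem:left}(iii), applied to $(vg)g=vg$, gives $g=e_{pj;y}\in C$.
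\end{proof}

\begin{lemma}\label{lem:distinct}
No element of $S$ is a witness for two different cells.
\end{lemma}

\begin{proof}
Let $g$ be a witness for $C$ and $C'$. Suppose first that (W1) applies to both, with $e_{ij;y}\in C$. The corresponding element of $C'$ is $e_{ij;z}$ or $e_{ji;z}$ for some $z$. In the first case $yg_i=zg_i$, so $y=z$. In the second, $g_i$ and $g_j$ are sections with $g_j=yg_i$ and $g_i=zg_j$, so $z=y^{-1}$. Either way $C=C'$.

Now suppose $C$ has kind (c), with $e_{pj;y}$, $s$ and $L$ as in (W2). The retraction $y$ is not invertible, so $g_j=ys$ is not a section. This rules out kind (b) for $C'$, since all components of a witness of that kind are sections.

If $C'$ has kind (a), its source must be $j$. So $\ker(\ol g)=\ve_{ij}$ and $g_j=zg_i$ for some $e_{ij;z}\in C'$. Since $j\notin L$, we have $i\in L$. Choose $t$ with $g_it=1$. Then $z=yst$ and $ystg_i=ys$, so $stg_i=s$. Thus $st:A_p\to A_i$ is a section, and it is an isomorphism because $i\in L$. But then $z$ is a retraction, a contradiction.

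So $C'$ has kind (c), with data $e_{p'j';y'}$, $s'$ and $L'$. If $j\neq j'$, then $j'\in L$ and $j\in L'$, as neither $g_{j'}$ nor $g_j$ is a section. This gives $A_{j'}\leq A_p<A_j\leq A_{p'}<A_{j'}$, which is impossible. Hence $j=j'$ and $ys=y's'$. It follows that $y=y'\phi$ and $y'=y\psi$ for some $\phi$ and $\psi$. Cancelling retractions on the left shows that $\phi$ and $\psi$ are mutually inverse, so $C=C'$.
\end{proof}

For $U\sub E(S)$ and a class $K$, let $\Gamma_K(U)$ be the directed multigraph on $K$ with an arc $j\to i$ for each $e_{ij;x}\in U$ in which $i,j\in K$ and $x$ is an isomorphism. We regard the cells of kind (b) within $K$ as the edges of $\Lambda_{|K|,g_K}$, and the two elements of a cell as the two directions of an edge.

\begin{thm}\label{thm:class}
A set $U\sub E(S)$ generates $S$ if and only if
\begin{enumerate}[\rm(i)]
\item $U$ contains a generating set of each $\E(A_i)^{(i)}$,
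\item $U$ meets every cell, and
\item $\Gamma_K(U)$ is strongly connected for every class $K$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $S=\la U\ra$. We have already proved (i) and (ii). For (iii), take distinct $i,j\in K$ and an isomorphism $x:A_j\to A_i$, and write $e_{ij;x}$ as a word over $U$. Let $v$ be the value of any prefix. Every component of $v$ is a section, so $\ol v$ maps $Y=\{k:A_k\not\leq A_j\}$ into itself. As $\ol v$ is injective on $Y\cup\{j\}$, it permutes $Y$, and $j\ol v\notin Y$. Hence $j\ol v\in K$ and $v_j$ is an isomorphism.

Suppose the next letter $u$ moves $q=j\ol v$ to $p\neq q$. Then $\ol u=e_{pq}$, and Lemma \ref{lem:left}(iii) applied to $(vu)u=vu$ gives $u=e_{pq;a}$ for some $a$. Both $v_j$ and $(vu)_j=v_ja$ are isomorphisms, so $a$ is too. The successive images of $j$ therefore trace a walk from $j$ to $i$ in $\Gamma_K(U)$.

Conversely, assume (i)--(iii) and put $T=\la U\ra$, so that $S_1\sub T$. We have $e_{ij;dx}=d^{(j)}e_{ij;x}$. By Lemma \ref{lem:elem}(i), it is thus enough to find, in every maximal orbit of every $\Hom(A_j,A_i)$ with $i\neq j$, an element $x$ with $e_{ij;x}\in T$. For orbits without retractions this is given by (ii).

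Next consider a cell $\{e,e'\}$ of kind (b), with $e=e_{ij;x}\in U$ and $e'=e_{ji;x^{-1}}$. As in \cite[Lemma 4.6]{DE}, we obtain $e'$ as a power. Let $u_1,\dots,u_r\in U$ give the successive arcs of a path from $i$ to $j$, and put $f=eu_r\cdots u_1$. The index missing from the image starts at $j$ and travels backwards along the path, so $\im(\ol f)=\bm\sm\{i\}$ and $\ker(\ol f)=\ve_{ij}$. Thus $\ol f$ permutes $\bm\sm\{i\}$. All components of $f$ are isomorphisms, so some power $f^t$ with $t\geq1$ fixes each $k\neq i$ and has component $1$ there. Then $e'f^t=e'$, while $e'e=e$ gives $e'f^t=f^t$. So $e'\in T$.

We now have $e_{ij;x}\in T$ for all $x$ unless $A_i<A_j$. It remains to treat a non-invertible retraction $x:A_j\to A_i$. By (ii), $U$ contains some $e_{pj;y}$ with $y\phi\sim x$, where $\phi:A_p\to A_i$ is an isomorphism. Choose $a$ with $ay=1$. Then
\[
e_{ij;y\phi}=
\begin{cases}
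(e_{ji;\phi^{-1}a}\,e_{ip;\phi}\,e_{pj;y})^2&\text{if $p\neq i$,}\\
(e_{ji;\phi^{-1}a}\,e_{ij;y})(e_{ji;\phi a}\,e_{ij;y})&\text{if $p=i$.}
\end{cases}
\]
Indeed, the bracket in the first line sends $i$ to $p$ by $\phi^{-1}$, $p$ to $i$ by $\phi$, and $j$ to $p$ by $y$. The brackets in the second line send $j$ to $i$ by $y$, and act at $i$ by $\phi^{-1}$ and $\phi$ respectively. All the factors on the right lie in $T$.
\end{proof}

Call a class $K$ \emph{exceptional} if $|K|=2$ and $g_K=1$. Call an exceptional class \emph{isolated} if $\End(A_K)=\E(A_K)$ and $\Hom(A_K,A_k)=\emptyset$ for all $k\notin K$. Let $\delta(\bA)$ and $\delta_0(\bA)$ be the numbers of exceptional and isolated classes, respectively.

\begin{thm}\label{thm:rank}
For every family $\bA=(A_1,\dots,A_m)$ in a category with finite hom-sets,
\begin{align*}
\rank(\E(\bA))&=\sum_{i=1}^m\rank(\E(A_i))+\gamma(\bA)+\delta_0(\bA),\\
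\idrank(\E(\bA))&=\sum_{i=1}^m\idrank(\E(A_i))+\gamma(\bA)+\delta(\bA).
\end{align*}
\end{thm}

\begin{proof}
If $K$ is exceptional, Theorem \ref{thm:class}(iii) requires both elements of its unique cell of kind (b). For any other class, Lemma \ref{lem:orient}(i) shows that one element from each such cell is enough. The second formula follows.

For the lower bound in the first, let $S=\la U\ra$. By Lemma \ref{lem:elem}(iii), $|U\cap S_1|\geq\sum_i\rank(\E(A_i))$. By Lemmas \ref{lem:ab}, \ref{lem:c} and \ref{lem:distinct}, we can choose $\gamma(\bA)$ distinct witnesses in $U\sm S_1$, one for each cell.

Let $K=\{i,j\}$ be isolated. Then $f\mapsto\ol f|_K$ is a homomorphism from $S$ to the monoid formed by the identity and the two constant maps on $K$. A product in that monoid equals a given constant map only if one of its factors does. Factorising $e_{ij;x}$ and $e_{ji;x^{-1}}$ over $U$, with $x$ invertible, we therefore find two distinct elements $g\in U$ with $\ker(\ol g)=\ve_{ij}$. Neither is a witness of kind (a), because the only maximal orbits between $A_i$ and $A_j$ are $\{x\}$ and $\{x^{-1}\}$. Neither is a witness of kind (c), because (W2) would give a section from $A_K$ to a strictly larger member of $\bA$. So at least one of the two is not among the chosen witnesses. Different isolated classes give different kernels, and the lower bound follows.

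For the upper bound, start with a minimal idempotent generating set, and replace its part in each $\E(A_i)^{(i)}$ by a generating set of size $\rank(\E(A_i))$. Let $K=\{i,j\}$ be exceptional but not isolated. Our set contains $e=e_{ij;x}$ and $e'=e_{ji;x^{-1}}$, where $x$ is the unique isomorphism. Either $\Hom(A_j,A_i)$ has a maximal orbit other than $\{x\}$, or $\Hom(A_j,A_k)\neq\emptyset$ for some $k\notin K$. In both cases there is a cell with source $j$, and our set contains an element $u=e_{pj;y}$ of it. Since
\[
e(ue')=ee'=e'\qquad\text{and}\qquad(ue')e=ue=u,
\]
we may replace $u$ and $e'$ by the single generator $ue'$. Replacements for different classes involve different generators, so we save $\delta(\bA)-\delta_0(\bA)$ in all.
\end{proof}

\begin{thm}\label{thm:enum}
\begin{enumerate}[\rm(i)]
\item Suppose that, for each $i$, every idempotent generating set of $\E(A_i)$ contains a minimal one. Then the same is true of $S$.
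\item If $\E(A_i)$ has $t_i$ minimal idempotent generating sets, then $S$ has $t_1\cdots t_m\,\xi(\bA)$ of them, where
\[
\xi(\bA)=\prod_K\sigma(|K|,g_K)\prod_C|C|
\]
and $C$ runs over the cells of kinds {\rm(a)} and {\rm(c)}.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{thm:class} and \ref{thm:rank}, a minimal idempotent generating set amounts to the following independent choices: a minimal idempotent generating set of each $\E(A_i)$; one element of each cell of kind (a) or (c); and a strongly connected orientation of $\Lambda_{|K|,g_K}$ for each non-exceptional $K$. Both directions are taken for an exceptional class. This proves (ii). Under the hypothesis of (i), Theorem \ref{thm:class} and Lemma \ref{lem:orient}(i) allow these choices to be made inside any idempotent generating set.
\end{proof}

\begin{cor}\label{cor:wreath}
Let $M$ be any finite monoid, with group of units $G$. Put $F=\la E(M)\ra$, and let $\lambda$ be the least size of a set $Y\sub M$ with $M=FY$. Then
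\begin{align*}
\rank\la E(M\wr\T_m)\ra&=m\rank(F)+(2\lambda-|G|)\tbinom m2+\delta_0,\\
\idrank\la E(M\wr\T_m)\ra&=m\idrank(F)+(2\lambda-|G|)\tbinom m2+\delta.
\end{align*}
Here $\delta_0=1$ if $m=2$ and $M=F$, and $\delta=1$ if $m=2$ and $|G|=1$; each is $0$ otherwise.
\end{cor}

\begin{proof}
Regard $M$ as a category with one object $A$. Then $\lambda(A,A)=\lambda$ and $\pi(A,A)=|G|$, and there is a single class.
\end{proof}

For $M=\T_n$ we have $\lambda=|G|=n!$, and we recover \eqref{eq:DE}.

\section{The semigroup $\E(X,\bP)$}\label{sect:chain}

To apply Theorem \ref{thm:rank} repeatedly, we must calculate $\lambda$, $\pi$ and $\nu$ in $\Fam(\C)$ from information about $\C$. This requires one more invariant. For morphisms $x,y$ with the same codomain, write $x\preceq y$ if $x=ay$ for some morphism $a$. The equivalence classes of this preorder are called \emph{types}, and they form a poset. All members of an orbit $\omega$ have the same type, denoted $\tau(\omega)$. For maps between non-empty sets, the type is just the image, and $\preceq$ is inclusion.

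Fix $\bA=(A_1,\dots,A_m)$ and $\bB=(B_1,\dots,B_n)$ with $\Hom(\bA,\bB)\neq\emptyset$. Put $H_i=\bigsqcup_{k\in\bn}\Hom(A_i,B_k)$, so that $\Hom(\bA,\bB)=H_1\times\cdots\times H_m$. Morphisms belonging to different indices $k$ are regarded as incomparable. For morphisms $f,f'$ into $\bB$, we have $f\preceq f'$ exactly when every component of $f$ is $\preceq$ some component of $f'$. So the type of $f$ is encoded by the set $\Top(f)$ of maximal types among its components.

Let $\Omega_i$ be the set of maximal orbits in $H_i$. Suppose we are given a subset $I\sub\bm$ and an orbit $\omega_i\in\Omega_i$ for each $i\in I$. Put $Z=\bm\sm I$, and let $P$ be the set of types of the orbits in $\bigcup_{z\in Z}\Omega_z$. Let $Q$ be the set of maximal elements of $P$ that are not $\preceq\tau(\omega_i)$ for any $i\in I$. For $R\sub Q$, let $N(R)$ be the set of $z\in Z$ such that some orbit in $\Omega_z$ has its type in $R$. We call $(I,(\omega_i)_{i\in I})$ a \emph{scheme} if
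\begin{enumerate}[(S1)]
\item for each $i\in I$, the type $\tau(\omega_i)$ is not $\preceq\tau(\omega_k)$ for any $k\in I\sm\{i\}$, and is not $\preceq$ any member of $P$; and
\item $|N(R)|>|R|$ for every non-empty $R\sub Q$.
\end{enumerate}

\begin{prop}\label{prop:scheme}
The maximal orbits in $\Hom(\bA,\bB)$ are in bijection with the schemes, so $\lambda(\bA,\bB)$ is the number of schemes. The orbit belonging to a scheme is
\[
O=\{f: f_i\in\omega_i\text{ for all }i\in I,\text{ and each }q\in Q\text{ is the type of some }f_z\text{ with }z\in Z\},
\]
and $\Top(f)=\{\tau(\omega_i):i\in I\}\cup Q$ for all $f\in O$.
\end{prop}

\begin{proof}
Say that $j$ is \emph{redundant} in $f$ if $f_j\preceq f_i$ for some $i\neq j$. By Lemma \ref{lem:elem}(i), we have $f\in\E(\bA)g$ if and only if $g$ can be reached from $f$ by moves of the following two kinds:
\begin{enumerate}[(M1)]
\item replace $f_j$ by any $x\in H_j$ with $f_j\in\E(A_j)x$;
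\item if $j$ is redundant, replace $f_j$ by any $x\in H_j$.
\end{enumerate}
The maximal orbits are thus the non-empty sets that are closed under moves and in which each element can be reached from every other. After a move, every old component is $\preceq$ some new one. Also, for $z\in Z$, each member of $H_z$ has type $\preceq\tau(\omega)$ for some $\omega\in\Omega_z$. The definition of $Q$ therefore gives the following, whether or not (S1) and (S2) hold.
\begin{itemize}
\item[$(*)$] If $f_i\in\omega_i$ for all $i\in I$, and $q\in Q$ satisfies $q\preceq\tau(f_k)$, then $k\in N(\{q\})$ and $\tau(f_k)=q$.
\end{itemize}

Consider a scheme. By (S1), no index in $I$ is redundant in a member of $O$, so moves keep $f_i$ in $\omega_i$. By $(*)$, it follows that $O$ is closed under moves. The description of $\Top(f)$ is immediate from (S1) and the definition of $Q$.

Form the bipartite multigraph on $Q$ and $Z$ that has an edge $qz$ for each member of $H_z$ of type $q$. By (S2), Lemma \ref{lem:match} applies. The components of each $f\in O$ include a full matching, and every full matching arises in this way. In particular, $O\neq\emptyset$. An index in $Z$ missed by the matching is redundant, since its component is $\preceq$ a matched component or a component indexed by $I$. Hence two members of $O$ that include the same full matching are joined by moves: use (M1) on $I$ and (M2) on the missed indices. Two full matchings that differ by a step are included in a common member of $O$. So $O$ is a maximal orbit, by Lemma \ref{lem:match}. That lemma also shows that $Z$ is precisely the set of indices that are redundant in some member of $O$. Thus $O$ determines the scheme.

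Conversely, let $O'$ be a maximal orbit. Let $Z$ be the set of indices that are redundant in some member of $O'$, and put $I=\bm\sm Z$. Only (M1) is ever available at an index $i\in I$, so the $i$th components of the members of $O'$ form a single maximal orbit $\omega_i$. For $z\in Z$, (M2) shows that every member of $H_z$ occurs as a $z$th component. So (S1) holds, as otherwise some $i\in I$ would be redundant. Moreover, each $q\in Q$ is the type of a component of some member of $O'$, and hence is $\preceq$ the type of a component of every member. By $(*)$, $O'\sub O$.

Suppose (S2) fails for $R$. Then for every $f\in O'$, the map $z\mapsto\tau(f_z)$ is a bijection from $N(R)$ to $R$. Choose $z\in N(R)$, and choose $f\in O'$ with $f_z\preceq f_k$ for some $k\neq z$. By $(*)$, $k\in N(R)$ and $\tau(f_k)=\tau(f_z)$, a contradiction. So we have a scheme, and $O'=O$.
\end{proof}

The other two parameters are given by permanents. For $R\sub\bn$, let $J(R)$ be the set of $i\in\bm$ such that $B_k\leq A_i$ for some $k\in R$. The permanent of the empty matrix is $1$.

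\begin{prop}\label{prop:per}
If $|J(R)|<|R|$ for some $R$, then $\pi(\bA,\bB)=\nu(\bA,\bB)=0$. Otherwise there is a largest set $R_0\sub\bn$ with $|J(R_0)|=|R_0|$, and
\[
\pi(\bA,\bB)=\per\big(\pi(A_i,B_k)\big),\qquad \nu(\bA,\bB)=\frac1\mu\per\big(\nu(A_i,B_k)\big).
\]
Here $i\in J(R_0)$ and $k\in R_0$, and $\mu$ is the number of permutations of $R_0$ that preserve the isomorphism types of the $B_k$. If $m=n$, the formulae always hold with $i\in\bm$ and $R_0=\bn$.
\end{prop}

\begin{proof}
A morphism $f$ is a retraction if and only if, for each $k$, one of its components is a retraction onto $B_k$. This proves the first claim. Now assume $|J(R)|\geq|R|$ for all $R$. Since $|J(R\cup R')|+|J(R\cap R')|\leq|J(R)|+|J(R')|$, the sets with $|J(R)|=|R|$ are closed under unions, so $R_0$ exists.

The retractions onto $B_k$ form a single type $t_k$, which is the greatest type of morphism into $B_k$. By Lemma \ref{lem:retr}, we must count the schemes whose orbits have $\Top(f)=\{t_1,\dots,t_n\}$. In such a scheme, $\tau(\omega_i)=t_{i\alpha}$ for an injection $\alpha:I\to\bn$, and $Q=\{t_k:k\notin I\alpha\}$. Condition (S1) then says that $J(I\alpha)=I$, and (S2) says that $|J(R)|>|R|$ whenever $R\supsetneq I\alpha$. Together they say that $I\alpha=R_0$ and $I=J(R_0)$.

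Conversely, take $I=J(R_0)$, a bijection $\alpha:I\to R_0$, and for each $i\in I$ an orbit $\omega_i$ of retractions $A_i\to B_{i\alpha}$. For $k\notin R_0$ we have $J(R_0\cup\{k\})\supsetneq I$, so $t_k\in P$. Hence $Q=\{t_k:k\notin R_0\}$, and we have a scheme of the required form. This gives the formula for $\pi$.

Right multiplication by an automorphism $[\phi_1,\dots,\phi_n;\beta]$ of $\bB$ changes $(\alpha,(\omega_i))$ to $(\alpha\beta,(\omega_i\phi_{i\alpha}))$. Modulo the normal subgroup of automorphisms with $\beta=1$, there are $\per(\nu(A_i,B_k))$ possibilities. The set $R_0$ is a union of classes, so the quotient group acts on these through a group of $\mu$ permutations of $R_0$. This action is free, as $\alpha$ is a bijection.

Finally, let $m=n$. Then either $R_0=\bn$, or $|J(R)|<|R|$ for some $R$ and the full permanents vanish.
\end{proof}

We can now return to partitions. Let $X$ be a non-empty finite set, and let $\bP=(\cP_1,\dots,\cP_{h-1})$ be a chain of partitions, each refining its predecessor, with repetitions allowed. Put $\cP_0=\{X\}$, and let $\cP_h$ be the partition into singletons. A \emph{node} of level $l$ is a block of $\cP_l$, labelled by $l$, where $0\leq l<h$. Its \emph{children} are the blocks of $\cP_{l+1}$ that it contains.

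Let $\C_0$ be the category with one morphism, and put $\C_{l+1}=\Fam(\C_l)$. By induction, the objects of $\C_h$ may be identified with the pairs $(X,\bP)$ as above, and its morphisms with the maps that send blocks into blocks at every level. In particular, the endomorphism monoid of $(X,\bP)$ is $\T(X,\bP)$. For a node $w$, let $\bA_w$ be the family of its children, each carrying the chain it inherits.

Proposition \ref{prop:scheme} produces the maximal orbits of $\C_{l+1}$, together with their types, from those of $\C_l$. Proposition \ref{prop:per} does the same for $\pi$ and $\nu$. The order of $\Aut(A)$ is $\pi(A,A)$. So the numbers $\gamma(\bA_w)$ of \eqref{eq:gamma} are determined recursively, starting from the trivial category.

\begin{thm}\label{thm:chain}
Let $\bP$ be any chain of partitions of a non-empty finite set $X$. Let $\delta$ be the number of nodes that have exactly two children of size $1$, and let $\delta_0$ be the number of these that have no other child. Then
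\[
\rank(\E(X,\bP))=\delta_0+\sum_w\gamma(\bA_w)\qquad\text{and}\qquad\idrank(\E(X,\bP))=\delta+\sum_w\gamma(\bA_w),
\]
where $w$ runs over the nodes. Every idempotent generating set of $\E(X,\bP)$ contains a minimal one, and there are $\prod_w\xi(\bA_w)$ minimal ones.
\end{thm}

\begin{proof}
An object of $\C_l$ with at least two points has a non-trivial automorphism. Indeed, among its nodes with at least two children, one of greatest level has only singleton children, and two of these may be swapped. So an exceptional class of $\bA_w$ occurs exactly when $w$ has precisely two singleton children. Constant maps show that all hom-sets are non-empty, so this class is isolated exactly when $w$ has no other child. Now apply Theorems \ref{thm:rank} and \ref{thm:enum}, and induct on $h$.
\end{proof}

\begin{rem}\label{rem:one}
For sets of sizes $a$ and $b$, Proposition \ref{prop:scheme} says that the maximal orbits are the individual injections if $a\leq b$, and that the surjections form the only maximal orbit if $a>b$. For one partition with block sizes $n_1\geq\cdots\geq n_m$, we therefore have
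\[
\rank(\E(X,\cP))=\sum_i\rho_{n_i}+\sum_{i<j}\frac{n_i!}{(n_i-n_j)!}+\sum_i\big|\{n_j:n_j<n_i\}\big|,
\]
unless the sizes are $(1,1)$, when the rank is $2$. The idempotent rank is larger by one if there are exactly two singleton blocks and some other block, and is equal to the rank otherwise. This is the case settled in \cite{DE,DEM}.
\end{rem}

\begin{cor}\label{cor:uniform}
Suppose every node of level $l-1$ has $n_l\geq2$ children, so that $\T(X,\bP)=\T_{n_h}\wr\cdots\wr\T_{n_1}$. Put $m_l=n_1\cdots n_{l-1}$, $g_h=1$ and $g_{l-1}=n_l!\,g_l^{n_l}$. Then
\[
\rank(\E(X,\bP))=\idrank(\E(X,\bP))=m_h\rho_{n_h}+\sum_{l=1}^{h-1}m_lg_l\binom{n_l}2,
\]
and there are $\prod_{l=1}^h\sigma(n_l,g_l)^{m_l}$ minimal idempotent generating sets.
\end{cor}

\begin{proof}
We claim that every maximal orbit of endomorphisms of a uniform object consists of an automorphism. Assume this for $A$, and consider a scheme for $\bA=\bB=(A,\dots,A)$, with $n$ entries. The orbits in each $\Omega_i$ have exactly the types $t_1,\dots,t_n$ of the proof of Proposition \ref{prop:per}. If $Z\neq\emptyset$, then (S1) forces $I=\emptyset$, and (S2) fails for $R=Q$. So $Z=\emptyset$, and (S1) says that $\ol f$ is a permutation. This proves the claim by induction.

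There are $m_l$ nodes $w$ of level $l-1$, and each of their children has $g_l$ automorphisms. By the claim, all cells of $\bA_w$ have kind (b). Hence $\gamma(\bA_w)=g_l\binom{n_l}2$ and $\xi(\bA_w)=\sigma(n_l,g_l)$. Finally, $\delta$ and $\delta_0$ both equal $m_h$ if $n_h=2$, and $0$ otherwise.
\end{proof}

Table \ref{tab:uniform} lists some values.

\begin{table}[ht]
\centering
\begin{tabular}{|c||rrrr|}
\hline
$h\sm n$&2&3&4&5\\
\hline\hline
1&2&3&6&10\\
2&6&27&168&1250\\
3&20&3969&47776416&29859840006250\\
\hline
\end{tabular}
\caption{The rank and idempotent rank of $\E(X,\bP)$ when $n_1=\cdots=n_h=n$.}
\label{tab:uniform}
\end{table}

One might hope to replace the recursion in Theorem \ref{thm:chain} by an expression like those of Remark \ref{rem:one} and Corollary \ref{cor:uniform}. Our last two results show what that would involve. A \emph{Steiner system} $S(2,s,b)$ is a collection of $s$-subsets of a $b$-set that covers each pair exactly once. Let $\mathrm{St}(s,b)$ be the number of these on a fixed $b$-set.

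\begin{prop}\label{prop:steiner}
Let $b>s\geq3$, and suppose $p=\binom b2/\binom s2$ is an integer. Let $\cP_1$ have two blocks $A$ and $B$, of sizes $ps+2$ and $b$. Let $\cP_2$ keep $B$ whole, and split $A$ into $p$ blocks of size $s$ and one of size $2$. Then the rank of $\E(X,(\cP_1,\cP_2))$ is
\[
4\binom b2+s!\binom p2+2p+3+p!\,(s!)^p\left[b(b-1)\binom{\binom bs-\binom{b-2}{s-2}}{p}+\mathrm{St}(s,b)\right].
\]
\end{prop}

\begin{proof}
Regard $A$ and $B$ as objects of $\C_2$. There is no retraction between them in either direction, so the rank is
\[
\rank(\E(A))+\rank(\E(B))+\lambda(B,A)+\lambda(A,B).
\]
By Remark \ref{rem:one}, the first two terms are $3\binom b2+s!\binom p2+p+2$ and $\binom b2$. A scheme for $\Hom(B,A)$ must have $Z=\emptyset$, and chooses a block of $A$ onto which to map $B$. So the third term is $p+1$.

Consider a scheme for $\Hom(A,B)$. Each $\omega_i$ is a single injection, whose type is its image. If $Z$ includes a block of size $s$, then $I=\emptyset$ by (S1), and (S2) fails because $|N(Q)|=p\leq\binom bs=|Q|$. If $Z=\emptyset$, then (S1) asks for $p$ distinct images of size $s$, none containing the image of the small block. This gives the first summand in the square bracket. If $Z$ consists of the small block alone, then $Q$ is the set of pairs not covered by the $p$ distinct images of size $s$, and (S2) says that $Q=\emptyset$. By the choice of $p$, this means that the images form a Steiner system.
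\end{proof}

Taking $s=q+1$ and $b=p=q^2+q+1$, we see that the rank determines the number of projective planes of order $q$ on a given point set. For example, the existence of a plane of order $12$ can be read from the rank for two nested partitions of $2200$ points.

\begin{prop}\label{prop:hard}
Computing $\rank(\E(X,\bP))$ from a chain $\bP$ of three partitions is $\#\mathrm P$-hard under polynomial-time Turing reductions. The same holds for the idempotent rank.
\end{prop}

\begin{proof}
Valiant \cite{Valiant} proved that computing the permanent of an $n\times n$ matrix $M$ over $\{0,1\}$ is $\#\mathrm P$-hard. We may assume that $M$ has more than $n$ non-zero entries, since the other cases are trivial. For $i,k\in\bn$, define objects $A_i$ and $B_k$ of $\C_2$, each with $n$ blocks. The $l$th block of $A_i$ has size $2l+M_{il}$. The $l$th block of $B_k$ has size $2l+1$ if $l=k$, and size $2l$ otherwise.

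For sets of sizes $a$ and $b$, the parameter $\nu$ is $1$ if $a\geq b$ and $0$ otherwise. Proposition \ref{prop:per} thus expresses $\nu(A_i,B_k)$ as the permanent of a triangular matrix, whose $k$th diagonal entry is $M_{ik}$ and whose other diagonal entries are $1$. So $\nu(A_i,B_k)=M_{ik}$. The $B_k$ are pairwise non-isomorphic, so the same proposition gives
\[
\nu(A,B)=\per(M),\qquad\text{where }A=(A_1,\dots,A_n)\text{ and }B=(B_1,\dots,B_n).
\]
Since $A$ has more points than $B$, there is no retraction $B\to A$. Write $r(\cdot)$ for $\rank(\E(\cdot))$, and put $\kappa=\lambda(A,B)-\pi(A,B)+\lambda(B,A)$. Theorem \ref{thm:rank}, applied to the families $(A,B)$, $(B,B)$ and $(A,B,B)$, gives
\begin{align*}
r(A,B)&=r(A)+r(B)+\kappa+\per(M),\\
r(A,B,B)&=r(A)+r(B,B)+2\kappa+\per(M).
\end{align*}
Hence
\[
\per(M)=2r(A,B)-r(A,B,B)+r(B,B)-r(A)-2r(B).
\]
Each term is the rank for a chain of at most three partitions of $O(n^3)$ points, and a shorter chain may be padded by repetition. None of these partitions has a singleton block, so $\delta=\delta_0$ in Theorem \ref{thm:chain}, and each rank is also the idempotent rank.
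\end{proof}

\begin{rem}
For one partition, both ranks are computable in polynomial time by Remark \ref{rem:one}. We do not know whether $\#\mathrm P$-hardness already holds for two.
\end{rem}

\end{document}
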